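\documentclass[french,english,reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bfone}{\mathbf{1}}
\newcommand{\smashprod}{\mathbin{\#}}

\begin{document}
\selectlanguage{english}

\title[The rigidity of the smash product]{The rigidity of the smash product of symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aguiar, Ferrer, and Moreira found an associative product, the \emph{smash} product, whose extreme terms are the internal and external products. We prove that it is the only such product with non-negative structure constants. This holds for symmetric functions, for non-commutative symmetric functions, and for permutations, and in each case it fails without positivity. For symmetric functions we give a second characterization, in terms of the coproduct, in which the Kronecker product is a conclusion rather than a hypothesis.
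\end{abstract}

\begin{otherlanguage}{french}
\begin{abstract}
Nous montrons que le produit \emph{smash} d'Aguiar, Ferrer et Moreira est le seul produit associatif \`a constantes de structure positives ou nulles dont les termes extr\^emes sont les produits interne et externe. Ceci vaut pour les fonctions sym\'etriques, commutatives ou non, et pour les permutations. Une seconde caract\'erisation, fond\'ee sur le coproduit, ne pr\'esuppose pas le produit de Kronecker.
\end{abstract}
\end{otherlanguage}
\selectlanguage{english}

\section*{Introduction}

The purpose of this paper is to show that there is exactly one positive way to interpolate between the internal and external products. We deal with three graded spaces,
\[\Lambda\twoheadleftarrow\Sigma\hookrightarrow\calS\,,\]
those of symmetric functions, of non-commutative symmetric functions, and of permutations~\cite{Mac,MR}. Each carries an \emph{external} product $\ast$, which adds degrees, and an \emph{internal} product $\circ$ on every homogeneous component. We work over $\R$.

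The main result of Aguiar, Ferrer, and Moreira~\cite{AFM} is that each of these spaces carries an associative product $\smashprod$ of the following kind. The product of elements of degrees $p$ and $q$ has terms in degrees $\max(p,q),\ldots,p+q$. The highest is the external product and, if $p=q$, the lowest is the internal product. For instance,
\[s_{2}\smashprod s_{2}=s_2+(s_3+2s_{21}+s_{111})+(s_4+s_{31}+s_{22})\,.\]
Here the first term is a Kronecker product and the last group comes from the Littlewood--Richardson rule. The middle group is supplied by their construction.

The theory was developed in~\cite{AFM2}, under the name \emph{Heisenberg product}. Ying~\cite{Yin,Yin2} expressed the Schur structure constants through Littlewood--Richardson and Kronecker coefficients and proved stability theorems for them. Pelletier~\cite{Pel} realized them as branching coefficients of reductive groups. Recently Orellana, Wilson, and Zabrocki~\cite{OWZ} identified them with the structure constants of the rook character basis, and gave several characterizations of that basis. All these works study the particular product $\smashprod$. As far as we know, whether there are others has not been addressed.

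We strengthen the existence theorem of~\cite{AFM} to an existence and uniqueness theorem (Theorem~\ref{T:main}): \emph{on each of $\Lambda$, $\Sigma$, and $\calS$, the smash product is the only associative product of the above kind with non-negative structure constants}. The bases are the Schur functions, the ribbons, and the permutations. Nothing is assumed about integrality, commutativity, or the coproduct. Section~\ref{S:sym} treats $\Lambda$, where positivity is needed only for products of hooks with rows. Section~\ref{S:per} treats $\Sigma$ and $\calS$ together.

It is also shown in~\cite{AFM} that $(\Lambda,\smashprod,\Delta)$ is a Hopf algebra. In Section~\ref{S:hopf} we prove a converse (Theorem~\ref{T:hopf}). If the structure constants are non-negative integers and the product is compatible with $\Delta$, then the lowest term need not be prescribed: it is enough that $h_n$ act as the identity in degree $n$. The Kronecker coefficients are thus determined by axioms which involve only the Littlewood--Richardson coefficients.

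One would like to dispense with positivity, but this is impossible. In Section~\ref{S:other} we construct infinitely many other interpolating products on each of the three spaces. On $\Lambda$, infinitely many are integral, commutative, and compatible with $\Delta$.

Several tools are borrowed. For the smash product itself, the maps $\Theta_n$ of Section~\ref{S:int} appear in~\cite{AFM2}, and the functions $P_\lambda$ of Section~\ref{S:sym} are classical character polynomials (see~\cite{OWZ}). Recognizing a polynomial by its leading term and its zeros on partitions is the method of Knop and Sahi~\cite{KS} and Okounkov~\cite{Oko}. The falling factorials of Section~\ref{S:per} are familiar from the top-to-random shuffle~\cite{DFP}. The use of positivity and primitive elements in Section~\ref{S:hopf} is modeled on Zelevinsky~\cite{Zel}.

Our results characterize the structure constants. They do not give the combinatorial rule asked for in~\cite{AFM}, which contains the Kronecker problem; see~\cite{LP} for recent progress on the latter.

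\section{Interpolations between the internal and external products}\label{S:int}

A permutation $\pi\in S_n$ is written as the word $\pi(1)\cdots\pi(n)$. The \emph{pattern} of a word with $k$ distinct letters is the element of $S_k$ whose letters are in the same relative order. On $\calS=\bigoplus_n\R S_n$, the internal product is $(\sigma\circ\tau)(i)=\sigma(\tau(i))$. For $\sigma\in S_p$ and $\tau\in S_q$, the external product $\sigma\ast\tau$ is the sum of the words in $S_{p+q}$ whose first $p$ letters have pattern $\sigma$ and whose last $q$ letters have pattern $\tau$. A \emph{ribbon} is the sum of all elements of $S_n$ with a given descent set, and $\Sigma$ is the span of the ribbons. We identify $\Lambda_n$ with the class functions on $S_n$. Then $\circ$ is the pointwise product and $p_\lambda/z_\lambda$ is the indicator function of the class $\lambda$.

Let $\calA$ be one of $\Lambda$, $\Sigma$, $\calS$, with its basis of Schur functions, ribbons, or permutations. We write $f\geq0$ if the coefficients of $f$ on this basis are non-negative. The unit $1_n$ of $(\calA_n,\circ)$ is a basis element; in $\Lambda$ it is $h_n$. The component of degree $n$ of $f$ is $f_n$.

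An associative bilinear product $\star$ on $\calA$ is \emph{admissible} if, for $f\in\calA_p$ and $g\in\calA_q$,
\begin{gather}
f\star g\in\bigoplus_{n=\max(p,q)}^{p+q}\calA_n\,,\qquad (f\star g)_{p+q}=f\ast g\,,\label{E:range}\\
(1_p\star f)_p=(f\star 1_p)_p=f\,.\label{E:unit}
\end{gather}
When $p=q$ we put $f\bullet g:=(f\star g)_p$. We call $\star$ an \emph{interpolation} if $\bullet$ is the internal product, and \emph{positive} if $f\star g\geq0$ whenever $f,g\geq0$.

The smash product is a positive interpolation on all three spaces~\cite[Sections 1--3]{AFM}. The formulas given there for representations and for permutations specialize to
\begin{equation}\label{E:standard}
(f\smashprod 1_n)_n=1_{n-p}\ast f\qquad(f\in\calA_p,\ p\leq n)\,.
\end{equation}

\begin{theorem}\label{T:main}
On each of $\Lambda$, $\Sigma$, and $\calS$, the smash product is the only positive interpolation.
\end{theorem}

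The proof occupies Sections~\ref{S:sym} and~\ref{S:per}. It is based on the maps
\[\Theta_n:\calA\to\calA_n\,,\qquad\Theta_n(f):=(f\star1_n)_n\,.\]

\begin{lemma}\label{L:theta}
Let $\star$ be admissible.
\begin{itemize}
\item[(i)] $\Theta_n:(\calA,\star)\to(\calA_n,\bullet)$ is a morphism of unital algebras. It is the identity on $\calA_n$ and vanishes on $\calA_p$ for $p>n$.
\item[(ii)] If $g\in\calA_n$, then $(f\star g)_n=\Theta_n(f)\bullet g$ and $(g\star f)_n=g\bullet\Theta_n(f)$.
\item[(iii)] The components of degree at most $n$ of all products are determined by the maps $\Theta_m$ and the algebras $(\calA_m,\bullet)$ for $m\leq n$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{E:range}, $1_0$ is a unit and $\bigoplus_{p>n}\calA_p$ is an ideal. In the quotient, $\calA_n$ is an ideal with unit $1_n$. Hence $f\star1_n=1_n\star f\star 1_n=1_n\star f$ there, so $1_n$ is a central idempotent. This gives (i) and (ii). Part (iii) follows by induction from
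\[(f\star g)_n=\Theta_n(f)\bullet\Theta_n(g)-\sum_{m<n}\Theta_n\bigl((f\star g)_m\bigr)\,.\qedhere\]
\end{proof}

To prove Theorem~\ref{T:main} it therefore suffices to show that $\Theta_n$ is given by~\eqref{E:standard}. If $\star$ is positive, then $f\geq0$ implies $\Theta_n(f)\geq0$, and this is the only form in which we use positivity for that theorem.

We write $(t)_k:=t(t-1)\cdots(t-k+1)$. For $n\geq1$, we have $|(t)_n|<n!$ on $[0,n-1]$, and $(t)_n$ increases on $[n-1,\infty)$. Thus
\begin{equation}\label{E:root}
t\geq0\ \text{ and }\ (t)_n=n!\quad\Longrightarrow\quad t=n\,.
\end{equation}

\section{The rigidity of the smash product of symmetric functions}\label{S:sym}

\begin{theorem}\label{T:sym}
Let $\star$ be an interpolation on $\Lambda$. If $(s_\eta\star h_n)_n\geq0$ for every hook $\eta$ and every $n$, then $\star$ is the smash product.
\end{theorem}

Fix such a product. We refer to the set of partitions of $n$ as \emph{level} $n$. To $f\in\Lambda$ associate the function on all partitions
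\[\hat f(\mu):=\Theta_{|\mu|}(f)(\mu)\,.\]
By Lemma~\ref{L:theta}, this takes $\star$ to the pointwise product. Let $P_\lambda$ be the function associated to $p_\lambda/z_\lambda$, and let $c_k:=P_{(k)}$. Then
\begin{equation}\label{E:delta}
P_\lambda(\mu)=\delta_{\lambda,\mu}\qquad\text{for }|\mu|\leq|\lambda|\,.
\end{equation}
Let $m_k(\mu)$ be the number of parts of $\mu$ equal to $k$. For the smash product, \eqref{E:standard} says that $P_\lambda=\prod_k\binom{m_k}{m_k(\lambda)}$.

\begin{lemma}\label{L:newton}
Give $c_k$ weight $k$. Let $\lambda\vdash n$, and let $F$ be the sum of $\prod_k c_k^{m_k(\lambda)}/m_k(\lambda)!$ and a polynomial in the $c_k$ of weight less than $n$. If $F$ vanishes at all levels below $n$, then $F=P_\lambda$.
\end{lemma}

\begin{proof}
By~\eqref{E:range}, $F=\hat f$ where $f$ is $p_\lambda/z_\lambda$ plus terms of lower degree. If $f_j$ is the lowest non-zero component of $f$, then $\Theta_j(f)=f_j\neq0$. Hence $j=n$.
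\end{proof}

In particular, if $c_i=m_i$ at all levels below $|\lambda|$ for each part $i$ of $\lambda$, then
\begin{equation}\label{E:binom}
P_\lambda=\prod_i\binom{c_i}{m_i(\lambda)}\,.
\end{equation}
So our task is to prove that $c_k=m_k$ for all $k$.

Applying Lemma~\ref{L:theta}(ii) to $p_1\star p_\lambda$ gives
\begin{equation}\label{E:add-one}
(m_1(\lambda)+1)\,P_{\lambda\cup(1)}=\bigl(c_1-c_1(\lambda)\bigr)P_\lambda\,.
\end{equation}

\begin{lemma}\label{L:c1}
We have $P_{(1^n)}=\binom{c_1}{n}$ and $c_1(1^n)=n$. For every other $\mu\vdash n$, $c_1(\mu)\in\{0,\ldots,n-1\}$. For $k\geq2$, $c_k(1^n)=0$.
\end{lemma}

\begin{proof}
Induct on $n$. The formula for $P_{(1^n)}$ follows from~\eqref{E:add-one}. Since $c_1=\hat s_{1}$ is a non-negative combination of characters at level $n$, we have $c_1(1^n)\geq0$. The claims on $c_1$ now follow from~\eqref{E:delta} and~\eqref{E:root}. For $2\leq k\leq n$, equation~\eqref{E:add-one} gives
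\[(n-k)!\,P_{(k,1^{n-k})}=c_k\prod_{i=0}^{n-k-1}\bigl(c_1-c_1(k,1^i)\bigr)\,.\]
At $(1^n)$ the left side vanishes and the factors of the product do not. For $k>n$ use~\eqref{E:delta}.
\end{proof}

It follows that $\hat s_2$ and $\hat s_{11}$ are $\binom{c_1}2\pm c_2$.

\begin{lemma}\label{L:low}
At levels $n\leq3$ we have $c_2=m_2$, and $c_1=m_1$ except possibly at the partition $(3)$. Formula~\eqref{E:binom} holds for $\lambda=(211)$ and $\lambda=(22)$.
\end{lemma}

\begin{proof}
Let $a=c_1(2)\in\{0,1\}$, and let $b=c_1(21)$ and $d=c_1(3)$, both in $\{0,1,2\}$. From $P_{(21)}=(c_1-a)c_2$ we get
\[b\neq a\,,\qquad c_2(21)=\frac1{b-a}\,,\qquad (d-a)\,c_2(3)=0\,.\]
List the values of a function at level $3$ in the order $(111),(21),(3)$. If $(y_1,y_2,y_3)$ is Schur positive, pairing it with the trivial and sign characters gives
\begin{equation}\label{E:S3}
y_1-3|y_2|+2y_3\geq0\,.
\end{equation}

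Suppose $b=2$. Applied to $c_1=(3,2,d)$, inequality~\eqref{E:S3} gives $d=2$, so $c_2(3)=0$. Moreover $a=0$, since otherwise $\hat s_2=(3,2,1)$ would violate~\eqref{E:S3}.

Suppose $b\neq2$, so that $\{a,b\}=\{0,1\}$ and $|c_2(21)|=1$. If $c_2(3)\neq0$, then $d=a$ and $\binom{c_1}2=(3,0,0)$. Applying~\eqref{E:S3} to $\hat s_2$ and $\hat s_{11}$ gives $\pm c_2(3)\geq0$, a contradiction.

Thus, up to level $3$, the function $c_2$ is non-zero only at $(2)$ and $(21)$. Let $\ell$ be the affine function with $\ell(a)=1$ and $\ell(b)=1/(b-a)$. By Lemma~\ref{L:newton},
\[2P_{(211)}=(c_1-a)(c_1-b)c_2\,,\qquad 2P_{(22)}=c_2\bigl(c_2-\ell(c_1)\bigr)\,.\]
Evaluating both at $(211)$, we find that $t=c_1(211)\in\{0,1,2,3\}$ satisfies $(t-a)(t-b)\ell(t)=2$. For $(a,b)=(0,2)$ the left side is $t(t-2)(1-t/4)$, with values $0,-\frac34,0,\frac34$. For $(a,b)=(1,0)$ it is $t(t-1)(2t-1)$, with values $0,0,6,30$. Hence $(a,b)=(0,1)$ and $\ell=1$.
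\end{proof}

\begin{lemma}\label{L:c12}
Let $n\geq4$ and suppose that~\eqref{E:binom} holds for $\lambda=(2,1^{n-2})$ and $\lambda=(2,2,1^{n-4})$. Then $c_1=m_1$ and $c_2=m_2$ at level $n$.
\end{lemma}

\begin{proof}
Restrict to $S_4\subseteq S_n$. Call its classes $e,[2],[22],[3],[4]$ according to their non-trivial cycles, and list values in this order. By hypothesis and~\eqref{E:delta},
\begin{equation}\label{E:two}
\binom{c_1}{n-2}c_2=(0,1,0,0,0)\,,\qquad\binom{c_1}{n-4}\binom{c_2}2=(0,0,1,0,0)\,.
\end{equation}
Recall that $c_1$ is a non-negative integer. At $[2]$, the first equation gives $c_2\neq0$ and $c_1\geq n-2$. The second then gives $c_2=1$, and so $c_1=n-2$. At $[22]$, the second equation gives $c_2\neq0$ and $c_1\geq n-4$. The first then gives $c_1\leq n-3$. Therefore
\[c_1-m_1=(0,0,\beta,\alpha,\gamma)\,,\qquad\beta\in\{0,1\},\quad\alpha,\gamma\in\mathbb Z\,.\]
On $S_4$, the function $m_1$ involves only $\chi^{(4)}$ and $\chi^{(31)}$. Pairing $c_1$ with $\chi^{(22)}$, $\chi^{(211)}$, and $\chi^{(1111)}$ thus yields
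\[6\beta-8\alpha\geq0\,,\qquad 6\gamma-3\beta\geq0\,,\qquad3\beta+8\alpha-6\gamma\geq0\,.\]
The last two give $\alpha\geq0$, and the first then gives $\alpha=0$. Hence $\beta=2\gamma$, and so $\beta=\gamma=0$.

We have shown that $c_1=m_1$ on $S_4$. By positivity and the branching rule, $c_1$ involves only $\chi^{(n)}$ and $\chi^{(n-1,1)}$ on $S_n$. It is then an affine function of $m_1$, and so it equals $m_1$.

Next, $\binom{m_1}2+c_2$ and $\binom{m_1}2-c_2$ are Schur positive with sum $h_{n-2}h_1^2$. Hence $c_2$ lies in the span of the characters indexed by
\[(n),\quad(n-1,1),\quad(n-2,2),\quad(n-2,1,1)\,,\]
which is the span of $1,m_1,m_1^2,m_2$. By~\eqref{E:two}, on $S_4$ we have
\[c_2-m_2=(0,0,\beta',\alpha',\gamma')\,,\qquad\beta'\in\{0,-3\},\quad\alpha',\gamma'\in\{0,1\}\,.\]
The four partitions have at most three rows, so this function is orthogonal to the sign character of $S_4$. That is, $3\beta'+8\alpha'-6\gamma'=0$, which forces $\beta'=\alpha'=\gamma'=0$. Finally, a combination of $1,m_1,m_1^2,m_2$ which vanishes at $e$, $[3]$, and $[4]$ is a multiple of $m_2$. If it also vanishes at $[2]$, it is zero.
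\end{proof}

\begin{lemma}\label{L:ck}
Let $3\leq k\leq n$. Suppose that $c_i=m_i$ for all $i<k$, both at the levels below $k$ and at level $n$. Then $c_k=m_k$ at level $n$.
\end{lemma}

\begin{proof}
Formula~\eqref{E:binom} holds for all $\lambda\vdash k$ other than $(k)$. Hence, for $\eta\vdash k$,
\[\Theta_n(s_\eta)=h_{n-k}s_\eta+\chi^\eta(k)\,(c_k-m_k)\,.\]
Take $\eta=(k)$ and $\eta=(k-2,1,1)$. In both cases $\chi^\eta(k)=1$. By Pieri's rule, $h_{n-k}s_\eta$ involves only partitions with at most two rows in the first case, and only partitions with at least three rows in the second. Each Schur function is absent from one of the two, so $c_k-m_k$ is Schur positive at level $n$. It vanishes at $(1^n)$ by Lemma~\ref{L:c1}, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sym}]
Lemmas~\ref{L:low}--\ref{L:ck} give $c_i=m_i$ at level $4$ for $i\leq3$. Evaluating $P_{(31)}=(c_1-c_1(3))c_3$ at $(31)$ gives $c_1(3)=0$, which removes the exception in Lemma~\ref{L:low}. By induction on $n$, Lemma~\ref{L:c12} gives $c_1=m_1$ and $c_2=m_2$ at all levels. By induction on $k$, Lemma~\ref{L:ck} gives $c_k=m_k$ at all levels.
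\end{proof}

\section{The rigidity of the smash product of permutations and non-commutative symmetric functions}\label{S:per}

In this section $\star$ is a positive interpolation on $\calA=\Sigma$ or $\calA=\calS$. Internal products are written by juxtaposition. The coefficient of $\pi$ in $f$ is $f[\pi]$, and the \emph{mass} $|f|$ is the sum of all coefficients. In both spaces, $f\geq0$ means that $f[\pi]\geq0$ for all $\pi$.

We need the following elements of $\Sigma$:
\[x:=1_1\,,\qquad T_n:=\sum_{\pi\in S_n}\pi\,,\qquad v_n:=1_{n-1}\ast x\,,\qquad w_n:=\Theta_n(x)\in\calA_n\,,\]
the last of which is a priori only in $\calA$. We set $v_0=w_0=0$. For $1\leq i<n$, let $Y_{n,i}[\pi]$ be $1$ if $\pi(i)<\pi(i+1)$ and $-1$ otherwise. Then $Y_{n,i}\in\Sigma_n$, and
\[A:=Y_{2,1}=12-21\,,\qquad x\ast Y_{n,i}=Y_{n+1,i+1}\,,\qquad Y_{n,i}\ast x=Y_{n+1,i}\,.\]

The product $\pi v_n$ is the sum of the words obtained by moving one letter of $\pi$ to the end. Equivalently, $(fv_n)[\pi]$ is the sum of the coefficients of $f$ on the $n$ words obtained by removing the last letter of $\pi$ and reinserting it. On the other side,
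\begin{equation}\label{E:left}
(v_nf)[\pi]=\sum_{i=1}^n f[\pi^{(i)}]\,,
\end{equation}
where $\pi^{(i)}$ is the pattern obtained by making the $i$-th letter of $\pi$ the largest. These descriptions give
\begin{equation}\label{E:eigen}
v_nY_{n,i}=(n-2)Y_{n,i}\,,\qquad Y_{n,1}v_n=(n-2)Y_{n,1}\,.
\end{equation}

By Lemma~\ref{L:theta}(ii), for $f\in\calA_k$ we have $x\star f=x\ast f+w_kf$ and $f\star x=f\ast x+fw_k$. Therefore
\begin{equation}\label{E:rec}
\begin{aligned}
\Theta_n(x\ast f)&=w_n\Theta_n(f)-\Theta_n(w_kf)\,,\\
\Theta_n(f\ast x)&=\Theta_n(f)w_n-\Theta_n(fw_k)\,.
\end{aligned}
\end{equation}
Taking $f=T_k$ repeatedly gives $\Theta_n(T_k)=\prod_{j<k}(w_n-|w_j|)$. Put $k=n$ and take masses. By~\eqref{E:root} and induction,
\begin{equation}\label{E:falling}
|w_n|=n\,,\qquad\Theta_n(T_k)=(w_n)_k\,,\qquad(w_n)_n=T_n\,,\qquad(w_n)_{n+1}=0\,.
\end{equation}
The same holds for $v_n$, since $\smashprod$ is itself a positive interpolation.

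Our first aim is to prove that $w_n=v_n$. Let $S_n$ act on $\R^n$ by $\pi e_j=e_{\pi(j)}$. The $(r,j)$ entry of the matrix of $f$ is the sum of $f[\pi]$ over the $\pi$ with $\pi(j)=r$. All row and column sums equal $|f|$. By~\eqref{E:falling}, $w_n$ is diagonalizable, and its eigenvalues on the hyperplane $H$ of vectors with sum zero lie in $\{0,\ldots,n-1\}$. Let $\bfone$ be the vector of ones. Counting permutations gives the matrix identity
\[Y_{n,i}=(n-2)!\,u\,\phi_i\,,\]
where $u$ is the column vector with $u_r=n+1-2r$ and $\phi_i$ is the row vector $e_i^{\mathsf T}-e_{i+1}^{\mathsf T}$.

\begin{lemma}\label{L:matrix}
If $w\geq0$ has the same matrix as $v_n$, then $w=v_n$.
\end{lemma}

\begin{proof}
For $j<n$, column $j$ of the matrix of $v_n$ is supported on rows $j$ and $j+1$. The last column is $\bfone$. So if $w[\pi]\neq0$, then $\pi(j)\in\{j,j+1\}$ for $j<n$, and $\pi$ is one of the $n$ terms of $v_n$. These have distinct last letters, so the last column determines their coefficients.
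\end{proof}

\begin{lemma}\label{L:w3}
We have $w_n=v_n$ for $n\leq3$.
\end{lemma}

\begin{proof}
The case $n=1$ is clear. By~\eqref{E:falling}, $w_2=T_2+\frac a2A$ with $a\in\{0,1\}$, so that $w_2A=Aw_2=aA$. We have $w_2=v_2$ if and only if $a=0$. Let $w=w_3$ and $Q=\Theta_3(A)$. By~\eqref{E:rec},
\[(w-a)Q=Y_{3,2}\,,\qquad Q(w-a)=Y_{3,1}\,.\]
Hence $(w-a)u\phi_1=u\phi_2(w-a)$ as matrices. It follows that, for some $\lambda$,
\[wu=\lambda u\,,\qquad\phi_2(w-a)=(\lambda-a)\phi_1\,.\]
Since $u$ lies in the image of $w-a$ and $w$ is diagonalizable, $\lambda\neq a$.

The vectors $u=(2,0,-2)^{\mathsf T}$ and $u'=(1,-2,1)^{\mathsf T}$ form a basis of $H$. Write $wu'=\lambda'u'+\kappa u$. Then $\lambda,\lambda'\in\{0,1,2\}$. Applying the second equation to $u'$ gives $2\kappa=3(\lambda+\lambda'-2a)$. From $e_2=(\bfone-u')/3$ we compute two entries of $w$:
\[w_{12}=1+2a-\lambda-\tfrac43\lambda'\geq0\,,\qquad w_{32}=1-2a+\lambda+\tfrac23\lambda'\geq0\,.\]

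If $a=0$, then $\lambda=1$ and $\lambda'=0$, so the matrix of $w$ is determined. The same argument applies to $v_3$, and Lemma~\ref{L:matrix} gives $w=v_3$.

If $a=1$, then $(\lambda,\lambda')$ is $(0,2)$ or $(2,0)$, and $\kappa=0$. Now the matrix $w-1$ is invertible, so $Q=\pm u\phi_2$ as matrices and $|Q_{12}|=|Q_{13}|=2$. Also $w(w-1)=w+\bfone\bfone^{\mathsf T}$, as one checks on $\bfone$, $u$, and $u'$. Since
\[w(w-1)\pm Q=\Theta_3(T_2\pm A)\geq0\,,\]
we need $w_{12}\geq1$ and $w_{13}\geq1$. In the first case $w_{12}=\frac13$. In the second, $w=\bfone\bfone^{\mathsf T}+\frac14uu^{\mathsf T}$ and $w_{13}=0$. So $a=1$ is impossible.
\end{proof}

\begin{lemma}\label{L:w}
We have $w_n=v_n$ for all $n$.
\end{lemma}

\begin{proof}
Let $n\geq4$, assume the result below $n$, and let $D=w_n-v_n$. For $f\in\calA_{n-1}$, the component of degree $n$ of the identity $(x\star f)\star x=x\star(f\star x)$ is
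\[(x\ast f)w_n+(v_{n-1}f)\ast x=w_n(f\ast x)+x\ast(fv_{n-1})\,.\]
Subtracting the same identity for $\smashprod$ gives $(x\ast f)D=D(f\ast x)$. With $f=Y_{n-1,i}$, this becomes $u\phi_{i+1}D=Du\phi_i$ for $1\leq i\leq n-2$. So there is a scalar $d$ with
\[Du=du\,,\qquad\phi_{i+1}D=d\phi_i\,.\]
The second equation, and the vanishing of the column sums of $D$, give numbers $\omega_j$ such that
\[D_{rj}=\omega_j+d\,\delta_{r,j+1}\quad(r\geq2)\,,\qquad D_{1j}=-d-(n-1)\omega_j\quad(j<n)\,.\]

The entries of $D$ are non-negative wherever those of $v_n$ vanish. For $j<n$, choose $r\geq2$ different from $j$ and $j+1$; this shows that $\omega_j\geq0$. The first row then gives
\begin{equation}\label{E:d}
d\leq-(n-1)\omega_j\leq0\qquad(2\leq j<n)\,.
\end{equation}
On the other hand, \eqref{E:eigen} and~\eqref{E:rec} give $(w_n)_{n-2}\Theta_n(A)=Y_{n,n-1}$. Thus $u$ lies in the image of $(w_n)_{n-2}$, and the eigenvalue of $w_n$ on $u$ is not among $0,\ldots,n-3$. By~\eqref{E:eigen} this eigenvalue is $n-2+d$. Hence $d\geq0$.

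By~\eqref{E:d}, $d=0$ and $\omega_j=0$ for $2\leq j<n$. The equations $D\bfone=Du=0$ now give $\omega_1=\omega_n=0$. So the matrix of $D$ is zero, and Lemma~\ref{L:matrix} applies.
\end{proof}

We turn to $\Theta_n$ on elements of higher degree. Fix $n\geq3$ and put
\[E(f):=\Theta_n(f)-1_{n-k}\ast f\qquad(f\in\calA_k,\ k\leq n)\,.\]
This vanishes in degrees $0$, $1$, and $n$. By~\eqref{E:rec}, for $k<n$,
\begin{equation}\label{E:recE}
E(x\ast f)=v_nE(f)-E(v_kf)\,,\qquad E(f\ast x)=E(f)v_n-E(fv_k)\,.
\end{equation}
In particular $|E(x\ast f)|=|E((n-v_k)f)|$. By~\eqref{E:falling}, $n-v_k$ is invertible in $\calA_k$. Descending induction on $k$ therefore gives
\begin{equation}\label{E:mass}
|E(f)|=0\qquad\text{for all }f\,.
\end{equation}

\begin{lemma}\label{L:E2}
$E$ vanishes on $\calA_2$.
\end{lemma}

\begin{proof}
We have $E(T_2)=0$, so $F:=E(12)=-E(21)$. Let $\langle c,d\rangle\in S_n$ be the word which ends with $c,d$ and is increasing on its first $n-2$ letters. The elements $\Theta_n(12)$ and $\Theta_n(21)$ are non-negative, and their sum is the sum of all these words. Hence $F$ is supported on them, and
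\begin{equation}\label{E:signs}
F\langle c,d\rangle\leq0\leq F\langle d,c\rangle\qquad(c<d)\,.
\end{equation}
Let $Z=(v_n)_{n-2}$. By~\eqref{E:falling}, $Z=1_2\ast T_{n-2}$ is the sum of the words which begin with an ascent. By~\eqref{E:eigen} and~\eqref{E:recE},
\[2ZF=E(Y_{n,n-1})=0\,,\qquad 2FZ=E(Y_{n,1})=0\,.\]

The coefficient $(ZF)[\rho]$ is the sum of $F[\pi]$ over the $\pi$ with $\rho\pi^{-1}(1)<\rho\pi^{-1}(2)$. Comparing $\rho=1_n$ with the transposition of $n-1$ and $n$ gives $F\langle1,2\rangle=F\langle2,1\rangle$. By~\eqref{E:signs}, both are zero.

The coefficient $(FZ)[\rho]$ is the sum of $F[\pi]$ over the words $\pi$ in which $\rho(1)$ precedes $\rho(2)$. Let $c<d$. In the support of $F$, the letter $d$ precedes $c$ exactly when $c$ is one of the last two letters and the word is not $\langle c,d\rangle$. So if $t_c$ denotes the sum of $F[\pi]$ over the words with $c$ among the last two letters, then
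\[F\langle c,d\rangle=t_c\qquad\text{for all }d>c\,.\]
Thus $t_1=0$, all $F\langle1,d\rangle$ vanish, and by~\eqref{E:signs} so do all $F\langle d,1\rangle$.

Finally, \eqref{E:recE} gives
\[0\leq\Theta_n(x\ast12)=1_{n-3}\ast x\ast12+v_nF\,.\]
For $c<n$, take the coefficient of $\pi=\langle c+1,1\rangle$. The first summand does not contribute, since $\pi$ ends with a descent. In~\eqref{E:left}, the words $\pi^{(i)}$ with $i<n$ end with $1$, while $\pi^{(n)}=\langle c,n\rangle$. Hence $t_c=F\langle c,n\rangle\geq0$. Therefore $F\geq0$, and $F=0$ by~\eqref{E:mass}.
\end{proof}

\begin{lemma}\label{L:Ek}
Let $3\leq k<n$. If $E$ vanishes on $\calA_{k-1}$, then it vanishes on $\calA_k$.
\end{lemma}

\begin{proof}
By~\eqref{E:recE}, $E$ vanishes on $x\ast\calA_{k-1}$ and on $\calA_{k-1}\ast x$. Call the last $k$ letters of a word its \emph{tail}. Summing over the basis elements $b$ of $\calA_k$,
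\begin{equation}\label{E:sum}
\sum_b\Theta_n(b)=1_{n-k}\ast T_k\,,
\end{equation}
which is the sum of the words that are increasing before the tail. For each $b$ there are basis elements $b',b''$ of $\calA_{k-1}$ with $b\leq x\ast b'$ and $b\leq b''\ast x$. By positivity, the pattern of the tail of any word in $\Theta_n(b)$ occurs both in $x\ast b'$ and in $b''\ast x$.

Suppose $\calA=\Sigma$. Since $k\geq3$, these two conditions determine the descent set of the tail to be that of $b$. So the terms of~\eqref{E:sum} have disjoint supports, and $\Theta_n(b)=1_{n-k}\ast b$.

Suppose $\calA=\calS$ and $b=\sigma$. The two conditions determine the relative order of every pair of letters of the tail, except the first and the last. So the tail has pattern $\sigma$, unless $|\sigma(1)-\sigma(k)|=1$. In that case it may also have the pattern $\sigma'$ obtained by exchanging $\sigma(1)$ and $\sigma(k)$, and we call $\sigma$ and $\sigma'$ \emph{twins}. By~\eqref{E:sum}, $E(\sigma)=0$ if $\sigma$ has no twin, and $E(\sigma)+E(\sigma')=0$ for twins.

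Name a pair of twins so that the value $\sigma(k)$ lies between $\sigma(1)$ and $\sigma(2)$. Let $\pi=y\,a_1\cdots a_k$ be a word of $1_{n-k}\ast\sigma$, with tail $a_1\cdots a_k$, and let
\[\pi'=y\,a_1a_3\cdots a_ka_2\,.\]
The pattern $\rho$ of the tail of $\pi'$ is a term of $\sigma v_k$. It has no twin, because $a_k$ lies between $a_1$ and $a_2$. By~\eqref{E:rec} and positivity,
\[\bigl(\Theta_n(\sigma)v_n\bigr)[\pi']\geq\Theta_n(\sigma v_k)[\pi']\geq\Theta_n(\rho)[\pi']=1\,.\]
The left side is the sum of the coefficients of $\Theta_n(\sigma)$ on the words obtained by inserting $a_2$ into $y\,a_1a_3\cdots a_k$.

If $a_2$ is inserted to the left of $a_1$, the last $k-1$ letters are $a_1a_3\cdots a_k$. Their pattern differs from that of $a_2a_3\cdots a_k$, so the coefficient is zero. If it is inserted to the right of $a_1$, the tail is a rearrangement of $a_1\cdots a_k$ beginning with $a_1$. It cannot have pattern $\sigma'$, and it has pattern $\sigma$ only when the word is $\pi$. Hence $\Theta_n(\sigma)[\pi]\geq1$.

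This shows that $E(\sigma)\geq0$. By~\eqref{E:mass}, $E(\sigma)=0$, and then $E(\sigma')=0$.
\end{proof}

Lemmas~\ref{L:w}--\ref{L:Ek} show that every $\Theta_n$ is given by~\eqref{E:standard}. Together with Theorem~\ref{T:sym}, this completes the proof of Theorem~\ref{T:main}.

\section{The smash product and the coproduct of symmetric functions}\label{S:hopf}

Let $\Delta$ be the usual coproduct of $\Lambda$. A product $\star$ is \emph{compatible} with $\Delta$ if $\Delta(f\star g)=\Delta(f)\star\Delta(g)$. The smash product is compatible with $\Delta$~\cite[Theorem 1.2]{AFM}. The following converse makes no reference to the internal product.

\begin{theorem}\label{T:hopf}
The smash product is the only admissible product on $\Lambda$ which is compatible with $\Delta$ and whose structure constants on the Schur basis are non-negative integers.
\end{theorem}

\begin{proof}
Let $\star$ be such a product. We show by induction on $n$ that $(f\star g)_n=(f\smashprod g)_n$ for all $f,g$. For $n\leq1$ this follows from~\eqref{E:range} and~\eqref{E:unit}. Let $n\geq2$. By compatibility and induction, the difference of the two sides is primitive. It is thus a multiple of
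\[p_n=\sum_{j=0}^{n-1}(-1)^js_{(n-j,1^j)}\,.\]
In particular, there are integers $t_\lambda$ for $1\leq|\lambda|<n$, and a bilinear form $r$ on $\Lambda_n$, such that
\[\Theta_n(s_\lambda)=h_{n-|\lambda|}s_\lambda+t_\lambda p_n\,,\qquad a\bullet b=a\circ b+r(a,b)\,p_n\,.\]
By Lemma~\ref{L:theta}(iii), it suffices to prove that all $t_\lambda$ vanish and that $r=0$.

\smallskip
\emph{The integers $t_\lambda$ vanish.} By Pieri's rule, $h_{n-|\lambda|}s_\lambda$ contains at most one hook $(n-j,1^j)$ with $j$ even and at most one with $j$ odd. If $n\geq4$, then $p_n$ contains at least two of each kind, and positivity gives $t_\lambda=0$.

For $n=2,3$, let $v=\Theta_n(s_1)$ and write $1$ for $h_n$. Since $s_1\star p_1^k=p_1^{k+1}+kp_1^k$ for $k<n$, we have $\Theta_n(p_1^k)=(v)_k$ for $k\leq n$, computed with $\bullet$.

Let $n=2$. If $t_{(1)}\neq0$, then $v$ is $2s_2$ or $2s_{11}$. Then $(v)_2=s_2+s_{11}$ would have even coefficients, which is false.

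Let $n=3$, $s=s_{21}$, and $e=s_{111}$, so that $p_3=1-s+e$. Positivity gives $t_\lambda\in\{0,1\}$ and $e\bullet e=1$. If $t_{(1)}=1$, then $v=2+e$ and $(v)_3$ lies in the span of $1$ and $e$. This contradicts $(v)_3=p_1^3=1+2s+e$. So $v=1+s$. With $t=t_{(2)}+t_{(11)}$, the identity $\Theta_3(p_1^2)=(v)_2$ becomes
\[s\bullet s=(1+t)(1+e)+(1-t)s\,,\]
whence $t\leq1$. If $t=1$, then $s\bullet s$ has even coefficients and
\[p_1^3=s\bullet s\bullet s-s\equiv s\pmod 2\,,\]
which is false. So $t=0$.

\smallskip
\emph{The form $r$ vanishes.} If $\deg f+\deg g\leq n$, then $f\star g=f\smashprod g$ by induction and~\eqref{E:range}. Since $\Theta_n$ is the same map for both products,
\begin{equation}\label{E:r}
r\bigl(\Theta_n(f),\Theta_n(g)\bigr)=0\qquad(\deg f+\deg g\leq n)\,.
\end{equation}
Let $I_k$ be the span of the $p_\mu$ for those $\mu\vdash n$ with a part smaller than $k$. We claim that, for $k\leq n$, $r(a,b)=0$ whenever $a$ or $b$ lies in $I_k$. This is clear for $k=1$. Assume it for some $k<n$.

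The class function $m_k$ is $\Theta_n(p_k/k)$. Let $\mu\vdash n$. If $\mu_1<k$, then $h_\mu\in I_k$. If $\mu_1\geq k$, then $h_\mu=\Theta_n(h_{\mu_2}h_{\mu_3}\cdots)$ and~\eqref{E:r} applies. In either case $r(m_k,h_\mu)=r(h_\mu,m_k)=0$. Thus multiplication by $m_k$, on either side, is the same for $\bullet$ as for $\circ$. Since $m_k\circ p_n=0$, the identity $(a\bullet b)\bullet m_k=a\bullet(b\bullet m_k)$ reduces to $r(a,b\circ m_k)=0$. Likewise $r(m_k\circ a,b)=0$. As $I_{k+1}=I_k+m_k\circ\Lambda_n$, the claim follows.

Finally, $\Lambda_n=I_n+\R h_n$, and $r(a,h_n)=0$ by~\eqref{E:unit}. Hence $r=0$.
\end{proof}

Condition~\eqref{E:unit} cannot be omitted, since the external product satisfies all the other hypotheses. We do not know whether compatibility with $\Delta$ can be omitted.

\section{Interpolations other than the smash product}\label{S:other}

We now show that positivity is necessary in Theorems~\ref{T:main} and~\ref{T:hopf}. In this section $\Theta_n$ refers to the smash product. For $f\in\Lambda_n$, let $|f|$ be its value at the identity, and let $T_n=p_1^n$. In all three spaces, $T_n/n!$ is a central idempotent of $(\calA_n,\circ)$, and $f\circ T_n=|f|\,T_n$.

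\begin{theorem}\label{T:exotic}
Let $\calA$ be $\Lambda$, $\Sigma$, or $\calS$, and let $m\geq2$ be even. Define a linear bijection $\Phi$ of $\calA$ by setting, for $f\in\calA_p$,
\[\Phi(f)=\begin{cases}f&\text{if }p\leq m,\\[2pt]
f+\dfrac{|f|}{(p-1)!}\,T_{p-1}&\text{if }p>m.\end{cases}\]
Then $f\star g:=\Phi^{-1}(\Phi f\smashprod\Phi g)$ is an interpolation. These products are pairwise distinct and different from $\smashprod$.
\end{theorem}

\begin{proof}
The product is associative, and its highest component is the external product. For $f\in\calA_p$ let $\chi_t(f)=|f|\binom tp$. For every integer $n\geq0$ we have $\chi_n(f)=|\Theta_n(f)|$. Since $\chi_t(f)$ is a polynomial in $t$, it follows that $\chi_t$ is multiplicative for $\smashprod$ for every $t$.

Put $d_n=n$ for $n<m$, $d_m=-1$, and $d_n=n-1$ for $n>m$. Define
\[\Theta'_n(f):=\Theta_n(\Phi f)+\bigl(\chi_{d_n}(\Phi f)-\chi_n(\Phi f)\bigr)\frac{T_n}{n!}\,.\]
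This replaces the component of $\Theta_n\Phi$ on the central idempotent $T_n/n!$ by the multiplicative map $\chi_{d_n}\Phi$. So $\Theta'_n$ takes $\star$ to $\circ$.

Let $f\in\calA_p$ with $p\geq n$. By~\eqref{E:standard}, $\Theta_n(T_{p-1})$ is a multiple of $T_n$, and hence so is $\Theta'_n(f)-\Theta_n(f)$. Moreover,
\[|\Theta'_n(f)|=\chi_{d_n}(\Phi f)=|f|\cdot\begin{cases}\binom{d_n}p&\text{if }p\leq m,\\[2pt]\binom{d_n+1}p&\text{if }p>m.\end{cases}\]
In both cases this equals $\delta_{n,p}|f|$; for $n=p=m$ we use that $\binom{-1}m=1$. Thus $\Theta'_n$ is the identity on $\calA_n$ and vanishes in higher degrees.

Now let $f\in\calA_p$ and $g\in\calA_q$. Then $\Theta'_n(f\star g)=0$ for $n<\max(p,q)$, so $f\star g$ has no components in these degrees. If $p=q$, then $(f\star g)_p=\Theta'_p(f\star g)=f\circ g$. So $\star$ is an interpolation. Finally,
\[|(1_1\star1_n)_n|=|\Theta'_n(1_1)|=d_n\,,\]
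which determines $m$ and is negative for $n=m$.
\end{proof}

On $\Lambda$, even the remaining properties of the smash product, taken together, do not replace positivity.

\begin{theorem}\label{T:integral}
There is a family $(\star_t)_{t\in\R}$ of distinct interpolations on $\Lambda$, with $\star_0=\smashprod$, all commutative and compatible with $\Delta$. For $t\in\mathbb Z$, the structure constants of $\star_t$ on the Schur basis are integers.
\end{theorem}

\begin{proof}
By~\cite[Theorem 5.1]{AFM}, the smash product is adjoint, for the Hall inner product, to the algebra map $\delta:\Lambda\to\Lambda\otimes\Lambda$ with
\[\delta(p_n)=p_n\otimes1+1\otimes p_n+p_n\otimes p_n\,.\]
Let $\theta_t$ be the algebra endomorphism of $\Lambda$ which sends $p_{3k}$ to $p_{3k}+9t\,p_{2k}$ when $3\nmid k$, and fixes the other $p_n$. Its inverse is $\theta_{-t}$. The map $\delta_t:=(\theta_t\otimes\theta_t)\,\delta\,\theta_{-t}$ is a coassociative and cocommutative algebra map. It agrees with $\delta$ on the $p_n$, except that for $3\nmid k$,
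\[\delta_t(p_{3k})=\delta(p_{3k})+9t\,(p_{3k}\otimes p_{2k}+p_{2k}\otimes p_{3k})+(81t^2-9t)\,p_{2k}\otimes p_{2k}\,.\]

For $n=3k$, the new terms have bidegrees $(i,j)$ with $i,j\leq n<i+j$ and $(i,j)\neq(n,n)$. By multiplicativity, the same is true of all terms of $(\delta_t-\delta)(p_\lambda)$ for $\lambda\vdash n$. So the adjoint $\star_t$ of $\delta_t$ is a commutative interpolation. It is compatible with $\Delta$ because $\delta_t$ is an algebra map. The products are distinct because $(p_3\star_tp_2)_3=18t\,p_3$.

Exponentiating the generating function of the power sums gives
\[\sum_n\theta_t(h_n)z^n=\Bigl(\sum_nh_nz^n\Bigr)\prod_i\Bigl(\frac{1-x_i^6z^9}{(1-x_i^2z^3)^3}\Bigr)^{t}\,,\]
where the $x_i$ are the variables of $\Lambda$. For $t\in\mathbb Z$, the maps $\theta_{\pm t}$ therefore preserve the integral symmetric functions. Hence $\delta_t$ and $\star_t$ have integer structure constants.
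\end{proof}

We have not classified the interpolations which are not positive. In particular, we do not know whether integrality alone singles out the smash product on $\Sigma$ or on $\calS$.

\end{document}
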